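\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\al}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gam}{\gamma}
\newcommand{\gl}{\lambda}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ab}{\overline{A}}
\newcommand{\Rb}{\overline{R}}

\begin{document}

\title{Monolithic modules over down-up algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16D50, 16P40, 16P90}

\begin{abstract}
We give a short proof of the theorem of Carvalho and Musson on Noetherian down-up algebras whose finitely generated monolithic modules are Artinian. The counterexamples consist of rational functions in one variable, and the positive half rests on a dimension count. The proof works over every field and includes the family left out of the original statement.
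\end{abstract}
\maketitle

\section{Introduction}

A module is {\it monolithic} if its nonzero submodules have nonzero intersection. This intersection is then a simple submodule, called the {\it lith}. Our subject is the following condition on a Noetherian ring:
\begin{center}
$(\diamond)$\quad Every finitely generated monolithic left module is Artinian.
\end{center}
An equivalent requirement is that the injective hull of each simple module be locally Artinian. The condition was established by A.V. Jategaonkar \cite{J} for fully bounded Noetherian rings and by R.P. Dahlberg \cite{D} for $U(\mathfrak{sl}_2)$. I.M. Musson \cite{M82} showed that it fails for enveloping algebras of non-nilpotent solvable complex Lie algebras.

Let $K$ be a field and let $\al,\gb,\gam\in K$. The {\it down-up algebra} $A(\al,\gb,\gam)$ of G. Benkart and T. Roby \cite{BR} is generated over $K$ by $d$ and $u$, subject to
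\begin{equation}\label{rel}
d^2u=\al dud+\gb ud^2+\gam d,\qquad du^2=\al udu+\gb u^2d+\gam u.
\end{equation}
It is Noetherian exactly when $\gb\neq0$ \cite{KMP}. P.F. Smith asked which of these Noetherian algebras satisfy $(\diamond)$. We prove the answer in the following form.

\begin{theorem}\label{main}
Let $K$ be any field. A Noetherian down-up algebra $A(\al,\gb,\gam)$ over $K$ satisfies $(\diamond)$ if and only if both roots of $X^2-\al X-\gb$ in $\overline K$ are roots of unity.
\end{theorem}

Call the algebra {\it exceptional} if $\al+\gb=1$ and $\gam\ne0$, and {\it ordinary} otherwise. Building on work with C. Lomp and D. Pusat-Yilmaz \cite{CLP}, P.A.A.B. Carvalho proved the theorem jointly with Musson in \cite[Theorem 1.1]{CM}, under the hypothesis that $\gb$ is a root of unity in the exceptional case. Musson \cite[Theorem 4.1]{M12} removed this hypothesis in characteristic zero.

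In \cite{CM} the counterexamples are built separately over the quantum plane and the quantized Weyl algebra. In \cite{M12} they come from a common construction, whose six hypotheses are checked for each algebra. We instead let the down-up algebra act on $K(t)$, with $u$ acting as $t$. Then one finds the lith by clearing denominators, and a descending chain by looking at poles. In hindsight the module of \cite[Section 4]{CM} is of this kind: its basis vectors $w_n$ behave as the fractions $(-1)^n/(t-q^{-n}/(1-q))$.

The existing proof of the positive half is divided among \cite{D}, \cite{CLP} and \cite{CM}. It uses Krull dimension formulas for generalized Weyl algebras \cite{BVO} and Praton's results on primitive ideals \cite{P}. We replace all of this by one criterion, Proposition \ref{growth}, which applies to $U(\mathfrak{sl}_2)$ and to the other cases alike. The only results we quote are the three standard facts listed in Section \ref{prelim}.

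Several ingredients are borrowed. Lemma \ref{fitting} is the reduction in \cite[1.5]{CLP}, which goes back to Jategaonkar, and Goldie's theorem is used as in \cite[1.4]{CLP}. The count in Proposition \ref{growth} is a version of Bernstein's multiplicity argument. J.P. Bell \cite{B} used such a count for simple algebras of quadratic growth; compare also S.P. Smith's work on $U(\mathfrak{sl}_2)$ \cite{S}. The coordinates in Section \ref{positive} are adapted from \cite[1.4]{CM00}.

\section{Preliminaries}\label{prelim}

From now on $A=A(\al,\gb,\gam)$ with $\gb\ne0$, and $r,s$ are the roots of $X^2-\al X-\gb$. If $A$ is ordinary, we fix $a\in K$ with $(1-\al-\gb)a=\gam$. If $A$ is exceptional, one of the roots is $1$, and we label them so that $s=1$.

Put $x_0=ud$ and $x_1=du$. For $i\geq0$ put $v_i=u^i$ and $v_{-i}=d^i$. We need the following facts.

\begin{itemize}
\item[(F1)] The algebra $A$ is Noetherian, and $R=K[x_0,x_1]$ is a commutative polynomial algebra in two variables. The grading with $\deg u=1$, $\deg d=-1$ is $A=\bigoplus_{i\in\Z}v_iR$, and each $v_iR$ is free over $R$ on $v_i$. This is the presentation of $A$ as a generalized Weyl algebra \cite{KMP}.
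\item[(F2)] Suppose an algebra is generated by a commutative affine subalgebra $R$ and elements $u,d$ with $uR=Ru$, $dR=Rd$ and $du-ud\in R$. Then every endomorphism of a simple module is algebraic over $K$. This is a case of the Nullstellensatz for constructible algebras \cite[9.4.21]{MR}.
\item[(F3)] In a semiprime Noetherian ring, every essential left ideal contains a regular element (Goldie; see \cite[2.3.5]{MR}).
\end{itemize}

Define an automorphism $\sigma$ of $R$ by $\sigma(x_0)=x_1$ and $\sigma(x_1)=\al x_1+\gb x_0+\gam$, and put $x_j=\sigma^j(x_0)$ for $j\in\Z$. By \eqref{rel} we have $dy=\sigma(y)d$ and $yu=u\sigma(y)$ for $y\in R$. Thus (F2) applies to $A$, and
\begin{equation}\label{words}
du^j=u^{j-1}x_j,\qquad ud^j=d^{j-1}x_{1-j}\qquad(j\geq1).
\end{equation}
By induction, a word in $u,d$ of length $k$ and degree $i$ equals $v_i$ times a product of $(k-|i|)/2$ of the $x_j$. If $g\in R$ and $\sigma(g)\in K^*g$, then $g$ is normal in $A$, and
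\begin{equation}\label{factor}
\Ab=A/gA=\bigoplus_{i\in\Z}v_i\Rb,\qquad\text{where }\Rb=R/gR.
\end{equation}

\begin{lemma}\label{fitting}
Let $M$ be a finitely generated monolithic module over a Noetherian ring $B$, and let $g$ be a normal element that kills the lith. Then a power of $g$ kills $M$. If $B/gB$ satisfies $(\diamond)$, then $M$ is Artinian.
\end{lemma}

\begin{proof}
Since $g$ is normal, $M_i=\{m\in M: g^im=0\}$ is a submodule, and multiplication by $g$ takes submodules to submodules. Choose $k\ge1$ with $M_k=M_{2k}$. Then $g^kM\cap M_k=0$, and $M_k$ contains the lith, so $g^kM=0$. If $B/gB$ satisfies $(\diamond)$, then $M_1$ is Artinian. Multiplication by $g^i$ embeds the lattice of submodules of $M_{i+1}/M_i$ in that of $M_1$, so $M=M_k$ is Artinian.
\end{proof}

The next lemma is needed only when the roots lie outside $K$.

\begin{lemma}\label{field}
If $A$ satisfies $(\diamond)$, then so does $A'=K(r)\otimes_KA$.
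\end{lemma}

\begin{proof}
Let $M$ be a finitely generated monolithic $A'$-module, and let $v\ne0$ lie in its lith. Choose an $A$-submodule $N$ maximal subject to $v\notin N$. Then $M/N$ is a finitely generated monolithic $A$-module, so it is Artinian. Consider the map $M\to(M/N)^2$ induced by $m\mapsto(m,rm)$. Since $K(r)=K+Kr$, its kernel is an $A'$-submodule. The kernel misses $v$, so it is zero. Hence $M$ is Artinian.
\end{proof}

\section{The Field of Rational Functions}\label{negative}

\begin{theorem}\label{rational}
Suppose that $r\in K$ is not a root of unity. Then $A$ acts on $K(t)$ in such a way that the submodule generated by $1/(1-t)$ is monolithic and not Artinian.
\end{theorem}

\begin{proof}
{\it Step 1: The action.} Define commuting operators on $K(t)$ by $(Tf)(t)=f(rt)$ and $(\theta f)(t)=tf'(t)$. Put
$$
\Lambda=\begin{cases}T+a&\text{if $A$ is ordinary,}\\
b(1+\theta-T),\quad b=\gam/(1-r),&\text{if $A$ is exceptional.}\end{cases}
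$$
The operator $\Lambda_j=t^{-j}\Lambda t^j$ equals $r^jT+a$ or $b(1+j+\theta-r^jT)$ respectively. So the $\Lambda_j$ commute, and $\Lambda_2=\al\Lambda_1+\gb\Lambda_0+\gam$. Set
$$u=t,\qquad d=t^{-1}\Lambda.$$
Then $ud=\Lambda_0$ and $du=\Lambda_1$, and the identities $d\Lambda_1=\Lambda_2d$ and $\Lambda_1u=u\Lambda_2$ are the relations \eqref{rel}. Every submodule is stable under $T$, because $ud=T+a$ in the ordinary case and $du-ud=b+\gam T$ in the exceptional case.

\smallskip
{\it Step 2: $K(t)$ is monolithic.} We have $dt^n=\gl_nt^{n-1}$, where $\gl_n=r^n+a$ or $\gl_n=b(1+n-r^n)$. At most one $n\geq1$ has $\gl_n=0$. This is clear in the ordinary case. In the exceptional case, $r^n=n+1$ is impossible in positive characteristic, since $r$ is not a root of unity. In characteristic zero, two solutions $n\ne n'$ would give $(n+1)^{n'}=(n'+1)^n$, whereas $(n+1)^{1/n}$ is strictly decreasing.

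Fix $m\geq0$ with $\gl_n\ne0$ for all $n>m$. Clearing denominators shows that any nonzero submodule contains a nonzero polynomial. It then contains a power of $t$, since these powers are eigenvectors of $T$ with distinct eigenvalues. Applying a power of $u$ or of $d$, we find that it contains $t^m$.

\smallskip
{\it Step 3: A descending chain.} Put $f_j=1/(1-r^jt)$. As $Tf_j=f_{j+1}$, we have
$$Af_0\supseteq Af_1\supseteq Af_2\supseteq\cdots.$$
The ring $K[t^{\pm1},f_{j+1},f_{j+2},\ldots]$ is stable under $T$ and $\theta$, so it contains $Af_{j+1}$. None of its elements has a pole at $r^{-j}$, so it does not contain $f_j$. Hence all the inclusions are strict.
\end{proof}

\section{Algebras of Quadratic Growth}

\begin{proposition}\label{growth}
Let $B$ be a semiprime Noetherian $K$-algebra, generated by a finite dimensional subspace $B_1$ containing $1$, and put $B_k=B_1^k$. Suppose that
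\begin{itemize}
\item[(a)] there is a constant $\kappa$ with $\dim B_k\leq\kappa k^2$ for all $k\geq1$;
\item[(b)] some ideal $J$ of finite codimension kills every finite dimensional module.
\end{itemize}
Then $B$ satisfies $(\diamond)$.
\end{proposition}

\begin{proof}
Let $M$ be finitely generated and monolithic with lith $V$. For $m\in M$, the left ideal $\{y\in B:ym\in V\}$ is essential, so by (F3) it contains a regular element. Thus $M/V$ is a finite sum of images of modules $Y=B/Bf$ with $f$ regular. It suffices to show that such a module $Y$ is Artinian.

Say $f\in B_l$. Let $Y_k$ be the image of $B_k$ in $Y$, and choose a subspace $W\subseteq B_k$ that maps isomorphically onto $Y_k$. Since $W\cap Bf=0$ and $f$ is regular, the sum $W+Wf+\cdots+Wf^{k-1}$ is direct. It lies in $B_{k(l+1)}$, so (a) gives
\begin{equation}\label{linear}
\dim Y_k\leq\kappa(l+1)^2k.
\end{equation}

Let $N_0\supseteq N_1\supseteq\cdots$ be submodules of $Y$. Suppose that $N_i/N_{i+1}$ is infinite dimensional, and choose $j$ such that $G=N_i\cap Y_j$ generates $N_i$. The images of $G,B_1G,B_2G,\ldots$ in $N_i/N_{i+1}$ increase strictly, and $B_{k-j}G\subseteq N_i\cap Y_k$. Hence
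$$\dim(N_i\cap Y_k)-\dim(N_{i+1}\cap Y_k)\geq k-j\qquad(k\geq j).$$
Adding these inequalities and letting $k\to\infty$, we see from \eqref{linear} that at most $\kappa(l+1)^2$ factors of the chain are infinite dimensional. So there is an $i$ such that $N_i/N_{i'}$ is finite dimensional for all $i'\geq i$. By (b), all these $N_{i'}$ contain $JN_i$. Since $N_i/JN_i$ is finite dimensional, the chain stops.
\end{proof}

\section{Roots of Unity}\label{positive}

The goal of this section is the following result.

\begin{theorem}\label{unity}
If $r$ and $s$ are roots of unity, then $A$ satisfies $(\diamond)$.
\end{theorem}

We first treat the factor rings \eqref{factor} on which $\sigma$ has finite order, allowing $g=0$.

\begin{lemma}\label{finite}
If $\sigma^\ell$ is the identity on $\Rb$ for some $\ell\geq1$, then $\Ab$ satisfies $(\diamond)$.
\end{lemma}

\begin{proof}
By \eqref{words}, $u^\ell$ and $d^\ell$ are central in $\Ab$. So are the coefficients of $\prod_{j=1}^{\ell}(X-x_j)$, a monic polynomial with $x_0$ and $x_1$ among its roots. Thus $\Ab$ is a finite module over the algebra generated by these finitely many central elements. Let $M$ be a finitely generated monolithic $\Ab$-module. Each of the central elements satisfies a nonzero polynomial on the lith by (F2), and hence on $M$ by Lemma \ref{fitting}. So $M$ is finite dimensional.
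\end{proof}

\begin{proof}[Proof of Theorem \ref{unity}]
On the span of $1,x_0,x_1$ the eigenvalues of $\sigma$ are $1,r,s$. If these are distinct, or if $K$ has positive characteristic, then $\sigma$ has finite order and Lemma \ref{finite} applies. We may therefore assume that $K$ has characteristic zero and that two eigenvalues coincide. In particular $r,s\in K$. Fix $n\geq1$ with $r^n=s^n=1$.

\smallskip
{\it Step 1: Coordinates.} We find $c,h$ with $R=K[c,h]$ such that
\begin{itemize}
\item[(i)] $\sigma(c)=rc$, and $e=\sigma^n(h)-h$ lies in $K$ or in $Kc$;
\item[(ii)] as a polynomial in $h$ over $K[c]$, each $x_j$ has degree $1$ or $2$ and leading coefficient in $K^*$.
\end{itemize}
If $A$ is ordinary, take $h=x_0-a$ and $c=\sigma(h)-sh$. Then $\sigma(c)=rc$, and $x_j-a=\sigma^j(h)\in s^jh+Kc$ for all $j$.

If $A$ is exceptional, take $h=x_1-rx_0$, so that $\sigma(h)=h+\gam$. Choose $\phi\in K[X]$ with $\phi(X+\gam)-r\phi(X)=X$, of degree $1$ if $r\neq1$ and of degree $2$ if $r=1$. Put $c=x_0-\phi(h)$. Then $\sigma(c)=rc$ and $x_j=r^jc+\phi(h+j\gam)$.

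\smallskip
{\it Step 2: Passing to a factor ring.} Let $M$ be a finitely generated monolithic $A$-module with lith $V$. The element $c^n$ is central, so by (F2) and Schur's lemma $p(c^n)V=0$ for some monic irreducible $p\in K[X]$. If $p\neq X$, put $g=p(c^n)$. If $p=X$, put $g=c$; here $cV$ is a proper submodule of $V$, hence zero. In both cases $gV=0$, so by Lemma \ref{fitting} it suffices to prove $(\diamond)$ for $\Ab=A/gA$.

The polynomial $g\in K[c]$ is squarefree. So $\Rb=C[h]$, where $C=K[c]/(g)$ is a reduced finite dimensional algebra fixed pointwise by $\sigma^n$. The image of $c$ in $C$ is zero or a unit, and by (i) the same holds for $e$. If $e=0$ in $C$, Lemma \ref{finite} applies. Otherwise we replace $h$ by $e^{-1}h$, so that
$$\sigma^n(h)=h+1\quad\text{in }\Rb.$$
By (ii), any product $y$ of the $x_j$ has invertible leading coefficient in $C[h]$. Therefore
\begin{equation}\label{products}
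y\text{ is regular in }\Rb,\qquad\dim_K\Rb/y\Rb<\infty.
\end{equation}
It remains to check the hypotheses of Proposition \ref{growth} for $\Ab$.

\smallskip
{\it Step 3: $\Ab$ is semiprime and satisfies {\rm(a)}.} Let $z\in\Ab$ be nonzero, with highest homogeneous component $v_iz_i$. The highest component of $v_{-i}z$ is $v_{-i}v_iz_i$, which by \eqref{products} is a nonzero element of the reduced ring $\Rb$. So $v_{-i}z$ is not nilpotent, and $\Ab$ is semiprime.

By (ii), a word in $u,d$ of length at most $k$ equals some $v_i$ with $|i|\leq k$, times an element of $C[h]$ of degree at most $k$. These words therefore span a space of dimension at most $(2k+1)(k+1)\dim C$.

\smallskip
{\it Step 4: $\Ab$ satisfies {\rm(b)}.} Put $U=u^n$ and $D=d^n$. By \eqref{products} there is a nonzero $q\in K[X]$ such that $q(h)$ is a multiple of $(UD)(DU)$ in $\Rb$. Fix an integer $k\geq1$ greater than every integer that is a difference of two roots of $q$.

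Let $L$ be a finite dimensional $\Ab$-module, and let $L_\gl$ be the generalized eigenspaces of $h$ on $\overline K\otimes_KL$. Since $hU=U(h+1)$ and $hD=D(h-1)$, we have $UL_\gl\subseteq L_{\gl+1}$ and $DL_\gl\subseteq L_{\gl-1}$. If $\gl$ is an eigenvalue but $\gl+1$ or $\gl-1$ is not, then $DU$ or $UD$ kills $L_\gl$, so $q(\gl)=0$. Thus every maximal string $\gl,\gl+1,\ldots,\gl+j$ of eigenvalues begins and ends at a root of $q$, and so $j<k$. It follows that $U^k$ and $D^k$ kill $L$.

Let $J$ be the ideal generated by $U^k$ and $D^k$; it does not depend on $L$. It contains $v_i\Rb$ for $|i|\geq nk$, and it contains $v_i\Rb D^kU^k$ for all $i$. By \eqref{products} it has finite codimension.
\end{proof}

\section{The Classification}

\begin{proof}[Proof of Theorem \ref{main}]
If both roots are roots of unity, then $A$ satisfies $(\diamond)$ by Theorem \ref{unity}. Otherwise we may suppose that $r$ is not a root of unity. Theorem \ref{rational}, applied over the field $K(r)$, shows that $(\diamond)$ fails for $K(r)\otimes_KA$. By Lemma \ref{field} it fails for $A$.
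\end{proof}

Under the hypothesis of \cite[Theorem 1.1]{CM}, both roots of an exceptional algebra are roots of unity. For that statement alone, Section \ref{negative} therefore needs only the operator $\Lambda=T+a$.

\end{document}
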